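\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\tilde}{\widetilde}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mainthm}{Classification Theorem}

\title{Loop operators at higher rank\\ from networks on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the loop operators of class $\mathcal S$ theories of every type, with maximal punctures and arbitrary outer-automorphism twist lines. As usual, the operators are represented by functions on a moduli space of flat $G$-connections. A pants decomposition filters these functions by magnetic charge, and we determine the graded pieces. Each is nonzero exactly when the Dirac condition holds, and is then a free module over the representation ring of the unbroken gauge group. There is therefore a basis labeled by the Wilson-'t~Hooft charges of the gauge groups, together with one line of each $T_G$ matter sector. For $SU(2)$ the last label is absent, and what remains are the Dehn--Thurston parameters found by Drukker, Morrison and Okuda. We also derive the Witten effect, and find the magnetic charge of an untwisted Wilson loop in every duality frame.
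\end{abstract}

\tableofcontents

\section{Introduction}

Wrapping the six dimensional $(2,0)$ theory on a punctured Riemann surface $\Sigma$ produces a four dimensional theory of class $\mathcal S$ \cite{Gaiotto}. A decomposition of $\Sigma$ into pairs of pants presents it as a gauge theory. Each cutting curve carries a gauge group and each pair of pants a matter sector, which we call $T_G$. Different decompositions are related by S-duality.

When the gauge groups are $SU(2)$, Drukker, Morrison and Okuda \cite{DMO} showed that the allowed magnetic and electric charges of loop operators are the Dehn--Thurston parameters of curves on $\Sigma$. They also listed the charges for $SU(N)$, pointed out that the matter sectors might contribute more data, and left the geometric classification open. Here we give such a classification for every type, and also for surfaces with twist lines, where non-simply-laced gauge groups appear \cite{CDT}.

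It has since been understood that loop operators wrapped on a circle are regular functions on the moduli space of flat $G$-connections on $\Sigma$, with $G$ a complex group \cite{AGGTV,DGOT,GMN}. We take this as the definition of the space $\Ac$ of loop operators. It is our only physical input, and our results are theorems about $\Ac$. At higher rank one works with networks in place of curves. Xie proposed matching networks with Wilson-'t~Hooft charges and noticed the extra lines of the matter sectors \cite{Xie}, and further examples were worked out in \cite{TW,CGT}.

Two recent results come closest to ours. Sun and Wang \cite{SW} constructed Dehn--Thurston coordinates for the web basis of $SL_3$ on closed surfaces, using the combinatorics of non-elliptic webs. Schrader and Shapiro \cite{SS} reconstructed the quantized cluster algebra of $PGL_N$ on a surface with marked points from the surface cut along a curve, by means of residue conditions. On the gauge theory side, Cautis and Williams \cite{CW} obtained bases labeled by Wilson-'t~Hooft charges for Lagrangian theories, a class which does not include the general $T_G$. As far as we know, no classification by charges was available for closed surfaces beyond $SL_3$, or for twisted surfaces.

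Our answer has the following form. The space $\Ac$ is filtered by the highest weights $\mu=(\mu_j)$ of the strands crossing the curves $\gamma_j$, and
\begin{equation}\label{intro}
\gr_\mu\Ac\;\cong\;\bigoplus_{\nu,\,b}\ \C\cdot\prod_j\chi_{\nu_j}\cdot\bigotimes_v b_v
\end{equation}
at fixed masses, if $\mu$ obeys the Dirac condition. Otherwise $\gr_\mu\Ac=0$. Here $\chi_{\nu_j}$ runs over the irreducible characters of the gauge group left unbroken by $\mu_j$. The label $b_v$ runs over a basis of a module $\Tc_v$ which depends only on one pair of pants and the three fluxes through it. We describe $\Tc_v$ by generators and relations and prove that it is free. We do not construct a preferred basis of it, so inside a pair of pants our result is less explicit for $SL_3$ than that of \cite{SW}.

Several ideas are borrowed. Equation (\ref{intro}) is a multiplicative counterpart of the gluing of three dimensional Coulomb branches by the monopole formula \cite{CHMZ,BFN}. Filtrations by highest weights were used for free groups by Manon \cite{Manon}, and we detect leading terms with Goldman's twist flows \cite{Goldman}. The weight estimate in Appendix~\ref{app-fibres} follows Broer \cite{Broer}. Appendix~\ref{app-count} bounds dimensions by counting points over finite fields, as in \cite{LS,Peng}.

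Section~\ref{sec-prelude} explains the idea on the four-punctured sphere, and Section~\ref{sec-gauge} lists the charges expected from gauge theory. In Section~\ref{sec-networks} we analyze a pair of pants and an annulus, glue them to obtain the theorem, and work out examples. Section~\ref{sec-discussion} contains a dictionary and the remaining questions. The appendices prove two statements used along the way.

\section{Prelude: $SU(N)$ on the four-punctured sphere}
\label{sec-prelude}

Cut the four-punctured sphere along a curve $\gamma$. The theory consists of two matter sectors coupled to an $SU(N)$ gauge field. Let $a$ be the holonomy of a flat connection around $\gamma$, and $x$ the parallel transport across it.

Take first $N=2$. A curve crossing $\gamma$ at $p$ points gives a polynomial of degree $p$ in the entries of $x$. Diagonalize $a$, with eigenvalues $y^{\pm1}$, and twist the gluing by ${\rm diag}(z,z^{-1})$. In the coefficient of $z^p$, every strand is projected onto the same eigenline of $a$. Winding one strand around $\gamma$ multiplies this coefficient by $y^{\pm1}$. For $p>0$ the twisting number is thus an exponent in $\C[y^{\pm1}]$. For $p=0$ no eigenline is singled out, and only $\C[y+y^{-1}]$ is available. These are the representation rings of the unbroken groups $U(1)$ and $SU(2)$.

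For general $N$, let a network cross $\gamma$ in the representation of highest weight $\mu$. Its leading term under the twist singles out a partial flag preserved by $a$. That term can be multiplied by any symmetric function of the eigenvalues in each step of the flag. For $\mu=(1,0,\dots,0,-1)$ these are the characters of $S(U(1)\times U(N-2)\times U(1))$, which is the group left unbroken by an 't~Hooft loop of charge $\mu$. Invariance under the center in either pair of pants forces $\mu$ into the root lattice.

To turn this into a classification we need three things. An operator with vanishing leading term must be a combination of networks of lower crossing weight. Every candidate for a leading term must occur. Finally, multiplication by characters must produce no relations. For $N=2$ these follow by pulling curves taut. For general $N$ we prove them by algebraic geometry.

\section{Charges of loop operators in gauge theory}
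\label{sec-gauge}

Let $G$ be a simply connected simple complex group. The field theories require $G$ to be simply laced, but the proofs do not. Fix a pinning, with Borel subgroup $B=TU$, Weyl group $W$ and weight lattice $\Lambda$. Let $\Gamma$ be the group of pinned automorphisms. A reader interested only in untwisted theories can put $\sigma=1$ throughout.

Consider a curve along which the twist is $\sigma\in\Gamma$, of order $k$. The fixed subgroup $S=T^\sigma$ is a torus, of dimension $r_\sigma$. The group $W^\sigma$ acts on the invariant weights $\Lambda^\sigma$ and on
\[
\Lambda_\sigma={\rm Hom}(S,\C^*)=\Lambda/(1-\sigma)\Lambda .
\]
These are the lattices of electric and magnetic weights of the gauge group on the curve.\footnote{For $\sigma=1$ the gauge group is the compact form of $G$, and the Killing form identifies weights with coweights. For $\sigma\ne1$ it is $Spin(2m+1)$ if $G=SL_{2m}$, and $Sp(2m)$ if $G=SL_{2m+1}$ or, with $k=2$, $Spin(2m+2)$. It is $F_4$ if $G=E_6$, and $G_2$ for triality \cite{CDT,KLP}. In each case $\Lambda_\sigma$ is the coweight lattice, except for $SL_{2m+1}$, where it is the coroot lattice.} Following Kapustin \cite{Kapustin}, a Wilson-'t~Hooft charge is a class
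\begin{equation}\label{charge}
(\mu,\nu)\in(\Lambda_\sigma\times\Lambda^\sigma)/W^\sigma .
\end{equation}

Every $W^\sigma$-orbit in $\Lambda_\sigma$ meets the set $\Lambda_\sigma^+$ of restrictions of dominant weights exactly once. For $\mu\in\Lambda^+_\sigma$ choose any dominant lift $\tilde\mu\in\Lambda$. Let $V_\mu$ be the irreducible representation with this highest weight, and $v_\mu$ a highest weight vector. Put
\[
\Nm\mu=\tilde\mu+\sigma\tilde\mu+\dots+\sigma^{k-1}\tilde\mu\in\Lambda^\sigma .
\]
Let $L_\mu$ be the Levi subgroup whose roots are orthogonal to $\Nm\mu$, and let $P_\mu=L_\mu B$. Both are $\sigma$-stable, and $P_\mu$ preserves the line of $v_\mu$. The stabilizer of $\mu$ in $W^\sigma$ is $W_{L_\mu}^\sigma$. Hence (\ref{charge}) has a unique representative with $\mu\in\Lambda_\sigma^+$ and $\nu$ dominant for $L_\mu$.

The representation ring of the unbroken gauge group is
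\begin{equation}\label{R}
R_\mu=\Oc(L_\mu\sigma)^{L_\mu}=\bigoplus_\nu\C\chi_\nu\cong\C[\Lambda^\sigma]^{W^\sigma_{L_\mu}} .
\end{equation}
Here $\Oc$ denotes regular functions, and $\nu\in\Lambda^\sigma$ is dominant for $L_\mu$. The function $\chi_\nu$ is the trace in the irreducible representation of $L_\mu$ of highest weight $\nu$, with $\sigma$ fixing the highest weight vector. The orbit sums of fundamental weights form a basis of $\Lambda^\sigma$. It follows that $R_\mu$ is a polynomial ring in $r_\sigma$ variables with some of them inverted. It is finite over $R_0$.

We write $\lambda\le\mu$ if $\mu-\lambda$ is a sum of restrictions of simple roots. The weight $\mu$ of $S$ occurs once in $V_\mu$, and we let $v_\mu^*$ be the weight covector dual to $v_\mu$. Every $S$-weight of $V_\mu$ outside $W^\sigma\mu$ is conjugate to a dominant $\lambda<\mu$. Such a weight is strictly shorter than $\mu$ in the invariant metric.

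Now take a pants decomposition with oriented curves $\gamma_j$ and pairs of pants $v$. We call the boundary circles of $v$ its \emph{legs}. A leg $h$ is a puncture $p$, or one of the two sides $j^\pm$ of a curve. Its flux is $\mu_{j^\pm}=\pm\mu_j$ in the second case. At a puncture we allow a fixed background flux $\mu_p$, as in \cite{DMO}. If the legs of $v$ have twists $\sigma_1,\sigma_2,\sigma_3$, let $Z_v$ be the subgroup of the center of $G$ fixed by all three. The \emph{Dirac condition} at $v$ is
\begin{equation}\label{dirac}
(\mu_1+\mu_2+\mu_3)\big|_{Z_v}=0 .
\end{equation}
Without twists it says that the sum lies in the root lattice. For $SU(N)$ this is the condition on $N$-alities in \cite{DMO}. Like those authors we keep all charges allowed by the matter. We do not select a mutually local subset \cite{AST}.

\section{Networks on punctured Riemann surfaces}
\label{sec-networks}

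Let $\Sigma$ be oriented, of genus $g$ with $n$ punctures, where $2g-2+n>0$. The twist lines are a homomorphism $\pi_1(\Sigma)\to\Gamma$. We consider flat connections with group $G\rtimes\Gamma$ which lift it, modulo gauge transformations in $G$ \cite{BY}. Choose a base point in each pair of pants, with paths to its legs. Flat connections on $v$, and on the annulus around $\gamma_j$, are then the points of
\begin{align*}
X_v&=\{(a_1,a_2,a_3)\in G\sigma_1\times G\sigma_2\times G\sigma_3\ :\ a_1a_2a_3=1\},\\
D_j&=\{(a,b,x)\in G\sigma_j\times G\sigma_j\times G\ :\ b=xax^{-1}\}.
\end{align*}
Here $a$ and $b$ are the holonomies around $j^-$ and $j^+$, and $x$ is the transport across the annulus.\footnote{Two identifications are left implicit. One of $a,b$ enters $X_v$ through its inverse, since the two sides have opposite boundary orientations. Also, if a twist line $\tau$ runs along $\gamma_j$, the transport is $\tau x$ and $b$ is replaced by $\tau b\tau^{-1}$. Inversion and $\tau$ carry each construction for $\sigma$ to the same one for $\sigma^{-1}$ and $\tau\sigma\tau^{-1}$. Fluxes are transported accordingly, in (\ref{dirac}) as well.}

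We use the following standard facts. In the first two, $P$ is one of the groups $P_\mu$ or its opposite, with Levi subgroup $L$. The case $P=G$ is included.
\begin{itemize}
\item[(F1)] Semisimple elements of $P\sigma$ are $P$-conjugate into $T\sigma$. The closed $L$-orbits in $L\sigma$ are the semisimple ones \cite{Steinberg,Springer}.
\item[(F2)] For $s\in T\sigma$ the centralizer $G_s$ is connected and reductive. It has maximal torus $S$ and Weyl group contained in $W^\sigma$. For generic $s$ one has $G_s=S$, and the $P$-conjugates of such $s$ are dense in $P\sigma$ \cite{Steinberg,Springer}.
\item[(F3)] Suppose a smooth variety with trivial canonical bundle is projective and generically finite over an affine variety. Then its globally generated line bundles have no higher cohomology \cite[Theorem 1-2-3]{KMM}.
\item[(F4)] If a line bundle on a variety flat over $\Spec R$ has no higher cohomology, its sections form a flat $R$-module, compatibly with base change. Indeed, the \v Cech complex is a finite right resolution by flat modules.
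\end{itemize}

\subsection{Strands ending on a leg}

Fix $\sigma$ and $\mu\in\Lambda_\sigma^+$, and write $\Oc=\Oc(G\sigma)$, $P=P_\mu$ and $Y=G/P$. Let $\Lc_\mu$ be the line bundle on $Y$ whose sections are the functions $\langle\xi,gv_\mu\rangle$ with $\xi\in V_\mu^*$. Define
\[
\tilde G_\mu=\{(a,y)\in G\sigma\times Y:\ ay=y\},\qquad M_\mu=H^0(\tilde G_\mu,\Lc_\mu).
\]
Then $M_\mu$ is a finite equivariant $\Oc$-module, and $M_0=\Oc$. It is also an $R_\mu$-module, through the map $\tilde G_\mu\to\Spec R_\mu$ sending $(gpg^{-1},gP)$ to the class of the image of $p\in P\sigma$ in $L_\mu\sigma$.

A strand in the representation $V_\mu$ ending on the leg is described by $E_\mu=\Oc\otimes V_\mu^*$. Restriction of sections gives a map $E_\mu\to M_\mu$. Using the opposite parabolic $P^-$ and the covector $v_\mu^*$, we define in the same way $\tilde G_{-\mu}$, $M_{-\mu}$ and $E_{-\mu}=\Oc\otimes V_\mu$, with $R_{-\mu}=R_\mu$. The longest element $w_0$ identifies these with the objects for the dominant charge $-w_0\mu$. So every statement below holds for both signs. All maps between $\Oc$-modules are understood to be equivariant.

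\begin{lemma}\label{generation}
Let $J$ be a finite equivariant $\Oc$-module and $\Pi\subset\Lambda_\sigma^+$. Suppose that for every $s\in T\sigma$ the $S$-weights of the fiber $J(s)$ lie in $-W^\sigma\Pi$. Then $J$ is generated by the images of maps $E_\lambda\to J$ with $\lambda\in\Pi$.
\end{lemma}

\begin{proof}
An irreducible constituent of $J(s)$ is dual to a representation of $G_s$ with highest weight $\kappa\in W^\sigma\lambda$, for some $\lambda\in\Pi$. Since $\kappa$ is $G_s$-dominant and is a weight of maximal length in $V_\lambda$, this representation occurs in $V_\lambda$. Hence the $G_s$-maps $V_\lambda^*\to J(s)$ span $J(s)$. The orbit of $s$ is closed, so by Frobenius reciprocity and reductivity these maps lift to $G$-maps $V^*_\lambda\to J$. The quotient of $J$ by their images has closed invariant support which meets no closed orbit. It is therefore zero.
\end{proof}

\begin{prop}\label{leg}
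(a) The bundle $\Lc_\mu$ has no higher cohomology on $\tilde G_\mu$, and $M_\mu$ is flat over $R_\mu$.

(b) The map $E_\mu\to M_\mu$ is onto. Its kernel is generated by the images of maps $E_\lambda\to E_\mu$ with $\lambda<\mu$.
\end{prop}

Thus $M_\mu$ describes strands ending on the leg, modulo those that pass through a smaller representation just before they end.

\begin{proof}
The variety $\tilde G_\mu$ is the preimage of the diagonal under the smooth map
\begin{equation}\label{diag}
G\sigma\times Y\to Y\times Y,\qquad (a,y)\mapsto(y,ay).
\end{equation}
It is smooth with normal bundle $TY$, so its canonical bundle is trivial. It is irreducible of dimension $\dim G$ and dominates $G\sigma$. The vanishing follows from (F3).

For $s\in T\sigma$ consider
\begin{equation}\label{cover}
G\times U\to\tilde G_\mu,\qquad (g,u)\mapsto(gusg^{-1},gP).
\end{equation}
Its image is the whole fiber over the class of $s$. Indeed, by (F1) an element of $P\sigma$ in this class is $P$-conjugate to one with semisimple part $s$. Its unipotent part then lies in the parabolic subgroup $P\cap G_s$ of $G_s$, and can be conjugated there into $U$. The group $SU\subset B$ acts freely along the fibers of (\ref{cover}), by $(g,us)\mapsto(gn,n^{-1}usn)$. So the fibers of $\tilde G_\mu\to\Spec R_\mu$ have dimension at most $\dim G-r_\sigma$. Source and target are smooth, so the map is flat, and (F4) finishes (a). Part (b) is proved in Appendix~\ref{app-fibres}.
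\end{proof}

\subsection{A pair of pants}

For a pair of pants with fluxes $\mu_1,\mu_2,\mu_3$, put $R_v=R_{\mu_1}\otimes R_{\mu_2}\otimes R_{\mu_3}$ and
\begin{equation}\label{Tv}
\Mc_v=\Oc(X_v)\otimes_{\Oc(G\sigma_1\times G\sigma_2\times G\sigma_3)}\bigl(M_{\mu_1}\otimes M_{\mu_2}\otimes M_{\mu_3}\bigr),
\qquad \Tc_v=\Mc_v^G .
\end{equation}
By Proposition~\ref{leg}(b), $\Tc_v$ is spanned by the networks in $v$ with one strand $V_{\mu_h}$ ending on each leg. The relations set to zero the networks that can be reduced at a leg. We call $\Tc_v$ the module of \emph{$T_G$ lines} in the given flux. It takes the place of Dehn's basic arcs.

Let $\tilde X_v\subset\tilde G_{\mu_1}\times\tilde G_{\mu_2}\times\tilde G_{\mu_3}$ be the subscheme $a_1a_2a_3=1$, and let $\Lc$ be the product of the three line bundles on it. The next lemma is proved in Appendix~\ref{app-count}.

\begin{lemma}\label{count}
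The geometric fibers of $\tilde X_v\to\Spec R_v$ have dimension at most $2\dim G-\dim R_v$. For $G\neq SL_2$ they are nonempty and irreducible.
\end{lemma}

\begin{prop}\label{pants}
(a) The higher $\Tor$ groups of the tensor product (\ref{Tv}) vanish, and $\Mc_v$ is flat over $R_v$.

(b) $\Tc_v\ne0$ if and only if the Dirac condition (\ref{dirac}) holds.

(c) In that case $\Tc_v$ is free over $R_v$. Its rank is one for $G=SL_2$ and countably infinite otherwise.
\end{prop}

\begin{proof}
(a) Locally $\tilde X_v$ is cut out by $\dim G$ equations in a smooth variety of dimension $3\dim G$. By Lemma~\ref{count} it is a local complete intersection, flat over $R_v$, with Cohen--Macaulay fibers. In particular the local equations of $X_v$ remain a regular sequence after pullback. By the projection formula and Proposition~\ref{leg}(a), the derived version of the tensor product (\ref{Tv}) equals $R\Gamma(\tilde X_v,\Lc)$. The former lives in degrees $\le0$ and the latter in degrees $\ge0$. So both equal $\Mc_v=H^0(\tilde X_v,\Lc)$, and (F4) applies.

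(b) The group $Z_v$ acts on $\Mc_v$ by the inverse of the character in (\ref{dirac}), which proves necessity. For the converse we show that a very general point of $X_v\cong G\sigma_1\times G\sigma_2$ has closed orbit and stabilizer $Z_v$.

By the Hilbert--Mumford criterion, the orbit is closed with finite stabilizer unless $a_1$ and $a_2$ normalize a common proper parabolic $Q$. Such pairs have dimension at most $2\dim Q+\dim G/Q<2\dim G$. Pairs which commute with a conjugate of a given noncentral element $z$ have dimension at most $\dim G+\dim G_z<2\dim G$. There are only countably many classes of elements of finite order. So a very general stabilizer is central, and hence equals $Z_v$.

Each $M_{\mu_h}$ is nonzero and torsion-free over $\Oc(G\sigma_h)$, so $\Mc_v$ has a nonzero fiber at every point. If (\ref{dirac}) holds, $\Tc_v$ surjects onto this fiber at a very general point, by Frobenius reciprocity. Thus $\Tc_v$, which is a finite module over $\Oc(X_v)^G$, has full support.

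(c) Let $G=SL_2$. By the theorem of Fricke and Vogt, $\Oc(X_v)^G$ is generated by the three boundary traces, and these determine an irreducible connection up to conjugacy. So $\Tc_v$ is finite and flat over $R_v$. A generic fiber of $\tilde X_v$ is smooth and is a single orbit $G/Z_v$, so the rank is one. Since $R_v$ is factorial, $\Tc_v$ is free.

For $G\ne SL_2$ we use a theorem of Raynaud and Gruson \cite[I, 3.3.3 and 3.3.5]{RG}. Let $R$ be Noetherian, and let $M$ be a finite module over a finitely generated $R$-algebra, flat over $R$. Suppose that, over the henselization $R^h$ of any local ring of $R$, every associated point of a fiber of $M\otimes R^h$ specializes to a point of the closed fiber. Then $M$ is projective over $R$.

Apply this to $\Mc_v$ over the algebra $\Oc(X_v)\otimes R_v$. By (F4), its fiber at a prime $\mathfrak p\subset R^h$ consists of the sections of $\Lc$ on the corresponding fiber of $\tilde X_v$. That scheme is irreducible and Cohen--Macaulay. So the only possible associated point is the image of its generic point. The base change of $\tilde X_v$ to $R^h/\mathfrak p$ is flat over a domain, so this generic point is dense in it. Its closed fiber is nonempty. The hypothesis therefore holds, and $\Mc_v$ is projective. So is its direct summand $\Tc_v$.

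The support of $\Tc_v$ in $X_v/\!/G$ has dimension $\dim G$, which exceeds $3\,{\rm rank}\,G$. Since $R_v$ is finite over the ring of boundary traces, $\Tc_v$ is not finitely generated over $R_v$. A projective module over a Noetherian domain which is not finitely generated is free \cite[Corollary 4.5]{Bass}.
\end{proof}

\subsection{An annulus}

We drop the index $j$ and regard $\Oc(D)$ as a module over $\Oc\otimes\Oc$ through $a$ and $b$. Let $F_\mu\Oc(D)$ be the submodule generated by the matrix elements of $x$ in irreducible representations whose highest weight restricts to at most $\mu$. These submodules exhaust $\Oc(D)$. Call a finite set $\Pi$ of dominant charges a \emph{lower set} if it contains every dominant charge below one of its members. Put $F_\Pi=\sum_{\mu\in\Pi}F_\mu$.

\begin{prop}\label{annulus}
If $\mu$ is maximal in a lower set $\Pi$, then
\[
F_\Pi\Oc(D)/F_{\Pi\setminus\mu}\Oc(D)\;\cong\;M_{-\mu}\otimes_{R_\mu}M_\mu
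\]
as $G\times G$-equivariant $\Oc\otimes\Oc$-modules.
\end{prop}

\begin{proof}
View $u\in E_{-\mu}$ and $w\in E_\mu$ as functions on $G\sigma$ with values in $V_\mu$ and $V_\mu^*$. Put
\[
c_\mu(u\otimes w)=\langle w(b),x\,u(a)\rangle .
\]
A map $E_{-\lambda}\to E_{-\mu}$ is a covariant $\psi:G\sigma\to{\rm Hom}(V_\lambda,V_\mu)$. On $D$ it satisfies $x\psi(a)=\psi(b)x$. Hence $\psi$ can be slid across the annulus:
\begin{equation}\label{slide}
c_\mu(\psi u\otimes w)=c_\lambda(u\otimes\psi^tw).
\end{equation}
The same holds with any representation $V$ in place of $V_\mu$. Applying Lemma~\ref{generation} to $\Oc\otimes V$, we see that $F_\Pi$ is the sum of the images of the $c_\lambda$ with $\lambda\in\Pi$. By Proposition~\ref{leg}(b) and (\ref{slide}), $c_\mu$ then induces a surjection from $M_{-\mu}\otimes_\C M_\mu$ onto $F_\Pi/F_{\Pi\setminus\mu}$.

Next we show that this surjection is balanced over $R_\mu$. For $s\in T\sigma$, the images of $u$ in $M_{-\mu}$ and of $w$ in $M_\mu$ take the values
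\begin{equation}\label{values}
\langle gv_\mu^*,u(gsg^{-1})\rangle,\qquad \langle w(g'sg'^{-1}),g'v_\mu\rangle
\end{equation}
at the points $(gsg^{-1},gP^-)$ and $(g'sg'^{-1},g'P)$. Such points are dense by (F2). Let $r\in R_\mu$. Since $E_{-\mu}$ is projective among equivariant modules, multiplication by $r$ on $M_{-\mu}$ lifts to a covariant $\psi$ with values in ${\rm End}\,V_\mu$. The operator $\psi(s)$ commutes with $S$, so it acts on $v_\mu$, and its transpose on $v_\mu^*$, by one and the same scalar. The first formula in (\ref{values}) shows that this scalar is $r(s)$. The second then shows that $\psi^t$ induces multiplication by $r$ on $M_\mu$. By (\ref{slide}) we obtain a surjection
\begin{equation}\label{surj}
M_{-\mu}\otimes_{R_\mu}M_\mu\to F_\Pi/F_{\Pi\setminus\mu}.
\end{equation}

To see that it is injective, evaluate functions on $D$ at
\[
a=gsg^{-1},\qquad b=g'sg'^{-1},\qquad x=g'zg^{-1},\qquad z\in S,
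\]
and take the coefficient of $z^\mu$. This kills $F_{\Pi\setminus\mu}$, because $\mu$ is maximal. It sends $c_\mu(u\otimes w)$ to the product of the two values (\ref{values}).

The source of (\ref{surj}) is flat over $R_\mu$, so it embeds in its localization at any nonzero $d\in R_0$. Choose $d$ so that, where $d\ne0$, every element of $G\sigma$ is semisimple with centralizer a torus, and $\tilde G_{\pm\mu}$ are smooth over $\Spec R_\mu$. There $\tilde G_{\pm\mu}$ are finite over $G\sigma$, hence affine. The localization is then the space of sections of a line bundle on their smooth fiber product over $\Spec R_\mu$. By (F1), every point of this fiber product is one of the pairs used in (\ref{values}). A section vanishing at all of them is zero.
\end{proof}

\subsection{Gluing}

Let $X=\prod_vX_v$, and let $\Oc_{\rm legs}$ be the ring of functions on $\prod_hG\sigma_h$. The space of loop operators with background fluxes $\mu_p$ is
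\[
\Ac=\bigl(\Oc(X)\otimes_{\Oc_{\rm legs}}\mathcal Q\bigr)^{\prod_vG},
\qquad
\mathcal Q=\bigotimes_j\Oc(D_j)\otimes\bigotimes_pM_{\mu_p}.
\]
When all $\mu_p$ vanish, van Kampen's theorem identifies $\Ac$ with the coordinate ring of the moduli scheme of flat connections on $\Sigma$. A nonzero $\mu_p$ lets a strand end at the puncture, as the open curves do in \cite{DMO}. The ring $R_{\rm fl}=\bigotimes_pR_{\mu_p}$ of mass parameters acts on $\Ac$.

For $\mu=(\mu_j)$, let $F_\mu\Ac$ be the image of the part of $\mathcal Q$ obtained by replacing $\Oc(D_j)$ with $F_{\mu_j}\Oc(D_j)$. By the Peter--Weyl theorem, this is the span of the networks whose strands cross each $\gamma_j$ with total highest weight at most $\mu_j$. It therefore depends only on the oriented curves. Order the tuples $\mu$ componentwise, and define lower sets and $F_\Pi\Ac$ as before. Finally put
\[
R=R_{\rm fl}\otimes\bigotimes_jR_{\mu_j},\qquad R'=\bigotimes_vR_v .
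\]
There is a map $R'\to R$ which identifies the two sides of each curve.

\begin{mainthm}
Let $G$ be a simply connected simple group. Let $\Sigma$ be an oriented surface of negative Euler characteristic, closed or punctured, with arbitrary twist lines and background fluxes. Fix a pants decomposition.
\begin{enumerate}
\item[(i)] If $\mu$ is maximal in a lower set $\Pi$, then
\[
F_\Pi\Ac/F_{\Pi\setminus\mu}\Ac\;\cong\;\gr_\mu\Ac:=\Bigl(\bigotimes_v\Tc_v\Bigr)\otimes_{R'}R .
\]
This module is nonzero exactly when the Dirac condition (\ref{dirac}) holds for every pair of pants. It is then free over $R$.
\item[(ii)] The space $\Ac$ is free over $R_{\rm fl}$. It has a basis, compatible with every $F_\mu\Ac$, labeled by the tuples
\[
(\mu_j,\nu_j;\,b_v),\qquad (\mu_j,\nu_j)\in(\Lambda_{\sigma_j}\times\Lambda^{\sigma_j})/W^{\sigma_j},
\]
which satisfy (\ref{dirac}). Here $b_v$ runs over an $R_v$-basis of $\Tc_v$, and takes a single value if and only if $G=SL_2$.
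\item[(iii)] Let $k_j$ be the order of $\sigma_j$. The $k_j$-th power of the Dehn twist along $\gamma_j$ preserves the filtration. On the graded pieces it acts by
\[
(\mu_j,\nu_j)\mapsto(\mu_j,\nu_j+\Nm\mu_j)
\]
and fixes all other labels.
\end{enumerate}
\end{mainthm}

\begin{proof}
By Proposition~\ref{annulus}, each $\Oc(D_j)$ is, as a vector space, the direct sum of lifts of its graded pieces, compatibly with all $F_\Pi$. So $\mathcal Q$ is filtered by lower sets, with successive quotients
\[
\mathcal Q_\mu=\mathbb M\otimes_{R'}R,\qquad \mathbb M=\bigotimes_hM_{\mu_h}.
\]
The module $\mathbb M$ is flat over $R'$ by Proposition~\ref{leg}(a). Using Proposition~\ref{pants}(a) for the last equality, we get
\[
\Oc(X)\otimes^{\bf L}_{\Oc_{\rm legs}}\mathcal Q_\mu
=\bigl(\Oc(X)\otimes^{\bf L}_{\Oc_{\rm legs}}\mathbb M\bigr)\otimes^{\bf L}_{R'}R
=\Bigl(\bigotimes_v\Mc_v\Bigr)\otimes_{R'}R .
\]
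In particular $\Tor_1(\Oc(X),\mathcal Q_\mu)=0$ for every $\mu$. The same then holds for $\mathcal Q/F_\Pi\mathcal Q$, which is a union of iterated extensions of such modules. Hence tensoring with $\Oc(X)$ preserves the inclusions of the filtration and its successive quotients. Taking invariants is exact and commutes with the base change $R'\to R$. This gives the isomorphism in (i), and the rest of (i) is Proposition~\ref{pants}(b,c).

By (\ref{R}), the elements $\prod_j\chi_{\nu_j}\cdot\bigotimes_vb_v$ form an $R_{\rm fl}$-basis of $\gr_\mu\Ac$. Lift them to $F_\mu\Ac$. By (i) and induction on $|\Pi|$, the lifts with $\mu\in\Pi$ form a basis of $F_\Pi\Ac$. This proves (ii).

The twist in (iii), taken in the appropriate direction, is $x\mapsto xa^{k}$ on $D_j$. It changes $c_\mu(u\otimes w)$ into $c_\mu(\psi u\otimes w)$, with $\psi(a)=a^k$. For $s=t\sigma$ we have $s^k=t\,\sigma(t)\cdots\sigma^{k-1}(t)$, which acts on $v_\mu$ by $t^{\Nm\mu}$. By (\ref{values}) the twist is therefore multiplication by $\chi_{\Nm\mu}$. This is the character of a one-dimensional representation of $L_\mu$, so it takes $\chi_\nu$ to $\chi_{\nu+\Nm\mu}$.
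\end{proof}

The labels in (ii) are the charges of Section~\ref{sec-gauge} together with the $T_G$ lines. Part (iii) is the Witten effect.

We note one further consequence. The Wilson loops on the curves $\gamma_j$ generate a polynomial ring $\bigotimes_jR_0$. Each $R_\mu$ is Cohen--Macaulay and finite over $R_0$, so it is projective, and hence free by the Quillen--Suslin theorem. By (i), \emph{$\Ac$ is a free module over the ring of Wilson loops of any duality frame.}

\subsection{Examples: checks and consequences}

\subsubsection*{I. $SU(2)$}

Write $\mu_j=p_j$ and $\nu_j=q_j$. The unbroken group gives $q_j\in\Z$ if $p_j>0$, and $q_j\ge0$ if $p_j=0$. The Dirac condition says that $p_1+p_2+p_3$ is even in each pair of pants, and there is no label $b_v$. The Dehn twist is $q_j\mapsto q_j+p_j$. This is the set of labels of \cite{DMO}, obtained here without using Dehn's theorem.

\subsubsection*{II. $SU(3)$ and $SU(N)$}

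For $SU(N)$ each curve carries $2N-2$ integers. At fixed boundary eigenvalues, the $T_G$ lines form a module supported on a variety of dimension
\[
\dim G-3(N-1)=(N-1)(N-2).
\]
This is twice the dimension of the Coulomb branch of the matter sector. For $N=3$ and zero flux, Lawton's presentation \cite{Lawton} gives the basis
\[
b_v=\bigl(\Tr a_1a_2^{-1}\bigr)^l\,\bigl(\Tr a_1^{-1}a_2\bigr)^m\,\bigl(\Tr a_1a_2a_1^{-1}a_2^{-1}\bigr)^\epsilon,\qquad l,m\ge0,\quad\epsilon=0,1,
\]
in agreement with Proposition~\ref{pants}(c). Four integers for each curve and two for each pair of pants is also the count of \cite{SW}.

\subsubsection*{III. A twisted surface of genus two}

Take $G=SL_{2m}$ and two pairs of pants joined along three curves. Let $\gamma_1$ be untwisted and $\gamma_2,\gamma_3$ twisted. The gauge group is $SU(2m)\times Spin(2m+1)^2$, and $Z_v=\{\pm1\}$. The theorem says that magnetic charges $(\mu_1,\mu_2,\mu_3)$ occur exactly when their lifts have an even total number of boxes. In particular the $2m$-ality of $\mu_1$ is constrained only modulo two. For $G=SL_{2m+1}$ the group $Z_v$ is trivial, and all charges in $\Lambda\times\Lambda_\sigma\times\Lambda_\sigma$ occur.

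\subsubsection*{IV. Wilson loops in another duality frame}

Assume there are no twist lines or background fluxes, and give $\Sigma$ a complete hyperbolic metric of finite area in which the $\gamma_j$ are geodesics. Let a closed geodesic $\delta$ cross $\gamma_j$ from $j^-$ to $j^+$ at $n_j^+$ points, and in the other direction at $n_j^-$ points. We claim that the trace of the holonomy along $\delta$ in $V_\lambda$ has a nonzero class in $\gr_\mu\Ac$, where
\begin{equation}\label{intersection}
\mu_j=n_j^+\lambda+n_j^-\lambda^*,\qquad\lambda^*=-w_0\lambda .
\end{equation}

The trace clearly lies in $F_\mu\Ac$. Lift the Fuchsian connection to $SL_2$, compose it with the principal homomorphism $SL_2\to G$, and twist it along each $\gamma_j$ by $z_j\in T$. Operators of lower charge have no term $\prod_jz_j^{\mu_j}$, so it suffices to show that our trace has one. If there are no crossings this is clear. Otherwise the coefficient is the trace of a product of transports and rank one projectors, with one projector for each crossing.

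Each point at infinity of the hyperbolic plane determines a Borel subgroup, and distinct points give opposite Borel subgroups. The image and kernel of a projector are the line and the hyperplane of $V_\lambda$ fixed at the two ends of the lifted curve being crossed. The coefficient is thus a product of pairings, each between a line at an end of one lift and a hyperplane at an end of the next. Distinct lifts share no endpoint, so no pairing vanishes. This proves the claim.

For simple $\delta$ the trace is a Wilson loop in another duality frame, and (\ref{intersection}) is its magnetic charge in ours. The S-move on the one-punctured torus gives $\mu=\lambda$, as in Montonen--Olive duality. On the four-punctured sphere it gives $\mu=\lambda+\lambda^*$. For the fundamental of $SU(2)$ this is the value $p=2$ of \cite{DMO}.

\section{Conclusions and discussion}
\label{sec-discussion}

In any duality frame, loop operators have a basis labeled by a Wilson-'t~Hooft charge for each gauge group and a line of each matter sector. The Dirac condition is the only constraint. Table~\ref{table} collects the correspondence. A mapping class preserving the twist lines takes networks to networks, so it carries the filtration of one frame to that of another.

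\begin{table}[ht]
\centering
\begin{tabular}{|l||l|}
\hline
Gauge theory & Riemann surface\\
\hline\hline
Magnetic charge $\mu_j$ & Highest weight crossing $\gamma_j$\\
\hline
Unbroken gauge group & Levi subgroup of the flag preserved along $\gamma_j$\\
\hline
Electric charge $\nu_j$ & Character $\chi_{\nu_j}$ of the holonomy in that subgroup\\
\hline
Lines of $T_G$ in a given flux & Networks in a pair of pants, modulo reducible ones\\
\hline
Dirac condition & $\Tc_v\neq0$\\
\hline
Witten effect & Dehn twist\\
\hline
\end{tabular}
\caption{Dictionary between loop operators and networks.}
\label{table}
\end{table}

Three questions remain. First, the filtration and its graded pieces are canonical, but the bases $b_v$ and the lifts to $\Ac$ involve choices. We have therefore not obtained piecewise linear formulas for a general S-duality on all the labels. That would require a preferred basis, such as the one available for $SL_3$ \cite{SW}.

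Second, we have treated maximal punctures only. A pair of pants with two small punctures can force a smaller gauge group on its third leg. The flatness in Proposition~\ref{pants} is then expected to fail, so these quiver tails need a separate analysis.

Third, we have worked with the commutative algebra of loop operators. It would be interesting to deform Proposition~\ref{annulus} to the quantized algebra, and to compare the result with the residue conditions of \cite{SS}.

\appendix

\section{The fibers of $M_\mu$}
\label{app-fibres}

This appendix proves Proposition~\ref{leg}(b). We begin with a statement about flag varieties, in which weights and their order refer to a connected reductive group $H$.

\begin{lemma}\label{bott}
Let $Y=H/Q$ be a flag variety, and $\Lc$ an ample equivariant line bundle whose sections are dual to the irreducible representation $V^H_\kappa$. Let $i\ge1$. Then every constituent $(V^H_\lambda)^*$ of any $H^j(Y,\Omega^i\otimes\Lc)$ has $\lambda<\kappa$. Moreover $H^i(Y,\Omega^i\otimes\Lc)=0$.
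\end{lemma}

\begin{proof}
Pull back to the full flag variety and filter $\Omega^i$ by line bundles. By Bott's theorem, a constituent satisfies
\[
\lambda+\rho=w^{-1}\kappa+w^{-1}\Bigl(\rho-\sum_{\alpha\in\Psi}\alpha\Bigr)
\]
for some Weyl group element $w$ and some set $\Psi$ of $i$ roots of the nilradical of $Q$. The two terms on the right are at most $\kappa$ and $\rho$ respectively, so $\lambda\le\kappa$. Equality would force $w\kappa=\kappa$ and $\sum_\Psi\alpha=\rho-w\rho$. By ampleness $w$ would lie in the Weyl group of the Levi subgroup of $Q$. Then $\rho-w\rho$ would be a sum of roots of that subgroup, which is impossible for nonempty $\Psi$.

For the second statement, let $\tilde{\mathfrak h}\subset\mathfrak h\times Y$ be the variety of pairs $(\xi,y)$ such that the vector field $\xi$ vanishes at $y$. It is the smooth zero locus of a regular section of $TY$, and (F3) applies to it. Put $M=H^0(\tilde{\mathfrak h},\Lc)$. The differentials in the Koszul resolution of $\tilde{\mathfrak h}$ vanish at $\xi=0$, so the fiber of $M$ there is
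\[
M(0)=\bigoplus_{i\ge0}H^i(Y,\Omega^i\otimes\Lc).
\]
A constituent $(V_\lambda^H)^*$ of $M$ gives a nonzero $Q$-equivariant polynomial map $\mathfrak q\to V^H_\lambda\otimes\C_{-\kappa}$. The conjugates of a Cartan subalgebra are dense in $\mathfrak q$, so the map is nonzero on it. There it takes values in the weight space $\kappa$. Hence $\kappa\le\lambda$, and by the first statement only $i=0$ contributes.
\end{proof}

Now let $Y=G/P_\mu$ and $s\in T\sigma$. Since $s$ is semisimple, the fixed locus $Y^s$ is smooth, and its tangent space at each point is the image of $\mathfrak g_s$. So the $G_s$-orbits in $Y^s$ are open, hence closed, and each component is a flag variety of $G_s$.

The torus $S$ contains a regular cocharacter, so its fixed points in $Y$ are the $T$-fixed points. Those lying in $Y^s$ correspond to the $\sigma$-stable cosets in $W/W_{L_\mu}$. The shortest element of such a coset is fixed by $\sigma$, so these points are indexed by $W^\sigma/W^\sigma_{L_\mu}$. The weights of $\Lc_\mu$ at them are the elements of $-W^\sigma\mu$, each occurring once.

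The tensor product of the pullbacks of $\Lc_\mu$ by $1,s,\dots,s^{k-1}$ is the ample bundle of weight $\Nm\mu$. On $Y^s$ it restricts to $\Lc_\mu^k$, so $\Lc_\mu$ is ample there. By Borel--Weil, $H^0(Y^s,\Lc_\mu)$ is a sum of pairwise inequivalent modules $(V_\kappa^{G_s})^*$, one for each component, with $\kappa\in W^\sigma\mu$. Each receives a nonzero map from $V_\mu^*$. Therefore
\begin{equation}\label{restr}
V_\mu^*\to H^0(Y^s,\Lc_\mu)
\end{equation}
is onto, and its kernel has no weight in $-W^\sigma\mu$.

By Proposition~\ref{leg}(a) and flatness of (\ref{diag}), the derived fiber of $M_\mu$ at $s$ is the cohomology of $\Lc_\mu$ on the derived intersection of the diagonal with the graph of $s$. These meet cleanly along $Y^s$. The excess bundle is the cokernel of $1-s$ on $TY$, which is $TY^s$. So the $\Tor$ sheaves of the intersection are the $\Omega^i_{Y^s}$, and there is a $G_s$-equivariant spectral sequence
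\[
H^j(Y^s,\Omega^i\otimes\Lc_\mu)\ \Longrightarrow\ \Tor^\Oc_{i-j}(M_\mu,\C_s).
\]

By Lemma~\ref{bott}, only $i=j=0$ contributes to $\Tor_0$. The restriction map $M_\mu(s)\to H^0(Y^s,\Lc_\mu)$ is therefore injective. By (\ref{restr}) it is bijective, and $V_\mu^*\to M_\mu(s)$ is onto. The cokernel of $E_\mu\to M_\mu$ thus vanishes on every closed orbit, so it is zero.

Let $J$ be the kernel of $E_\mu\to M_\mu$. Its fiber $J(s)$ is an extension of the kernel of (\ref{restr}) by $\Tor_1(M_\mu,\C_s)$. Only terms with $i\geq1$ contribute to $\Tor_1$. By Lemma~\ref{bott} their weights are weights of the modules $(V_\kappa^{G_s})^*$, and are strictly shorter than $\mu$. So every weight of $J(s)$ is a weight of $V_\mu^*$ outside $-W^\sigma\mu$. It therefore lies in $-W^\sigma\lambda$ for a dominant $\lambda<\mu$. Lemma~\ref{generation} completes the proof.

\section{Flat connections on a pair of pants over finite fields}
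\label{app-count}

This appendix proves Lemma~\ref{count}. We may assume that the three fluxes are dominant. Dimension and geometric irreducibility of fibers are constructible conditions, so it is enough to treat closed points of $\Spec R_v$. Represent such a point by $s_h\in T\sigma_h$, and consider
\[
\hat X=\Bigl\{(g_h,u_h)\in(G\times U)^3\ :\ \prod_{h=1}^3g_hu_hs_hg_h^{-1}=1\Bigr\}.
\]
Every component of $\hat X$ has dimension at least $e=2\dim G+3\dim U$. By (\ref{cover}), $\hat X$ maps onto the fiber in question, with fibers of dimension at least $3\dim U+\dim R_v$. So it suffices to show that $\dim\hat X\le e$, and that $\hat X$ is nonempty and irreducible for $G\ne SL_2$.

Spread $\hat X$ out over a finitely generated subring of $\C$. By constructibility again, we may replace that ring by its finite residue fields. By the Lang--Weil estimates it then suffices to prove, as $q\to\infty$, that $|\hat X({\mathbb F}_q)|=O(q^e)$, and that $|\hat X({\mathbb F}_q)|\sim q^e$ for $G\ne SL_2$.

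Write $G_q,T_q,U_q$ for the groups of ${\mathbb F}_q$-points of the split forms. In the group algebra of $G_q\rtimes\Gamma$, let $e_U$ be the average of the elements of $U_q$. Let $f_h$ be the average of the $G_q$-conjugates of $e_Us_h$. Each $f_h$ commutes with $G_q$, and $\sigma_1\sigma_2\sigma_3=1$. So $f_1f_2f_3$ is a central element of $\C[G_q]$. Let $\omega_\chi$ be its eigenvalue on the irreducible representation $V_\chi$. Extracting the coefficient of the identity gives
\[
|\hat X({\mathbb F}_q)|=|G_q|^2|U_q|^3\sum_\chi\chi(1)^2\,\omega_\chi .
\]
The trivial character contributes $1$ to the sum.

To bound the other terms, note first that $\dim V_\chi^{U_q}\le|W|$. Indeed, if this space is nonzero it contains an eigenvector of $T_q$ and is irreducible under $e_U\C[G_q]e_U$. By the Bruhat decomposition it is then spanned by $|W|$ vectors.

Now induce $V_\chi$ to the unitary representation $\bigoplus_{\tau\in\Gamma}\tau V_\chi$. The element $f_h$ maps each summand $G_q$-equivariantly to another. By Schur's lemma this map is a multiple of an isometry, so its operator norm is its trace norm divided by $\chi(1)$. It is also an average of unitary conjugates of the map given by $e_Us_h$, whose trace norm is $\dim V_\chi^{U_q}$. Hence $\|f_h\|\le|W|/\chi(1)$, and
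\[
\Bigl|\sum_{\chi\ne1}\chi(1)^2\omega_\chi\Bigr|\le|W|^3\sum_{\chi\neq1}\frac1{\chi(1)} .
\]

Liebeck and Shalev \cite[Theorem 1.1]{LS} proved that $\sum_{\chi\ne1}\chi(1)^{-t}\to0$ as $q\to\infty$ whenever $t>2/h_G$, where $h_G$ is the Coxeter number. For $G\ne SL_2$ we have $h_G\geq3$, so this applies with $t=1$. The group $SL_2({\mathbb F}_q)$ has at most $q+4$ irreducible characters, and the nontrivial ones have degree at least $(q-1)/2$. In that case the sum is bounded. Since $|G_q|^2|U_q|^3\sim q^e$, the lemma follows.

\begin{thebibliography}{99}

\bibitem{Gaiotto} D.~Gaiotto, ``$N=2$ dualities,'' arXiv:0904.2715.

\bibitem{DMO} N.~Drukker, D.~R.~Morrison and T.~Okuda, ``Loop operators and S-duality from curves on Riemann surfaces,'' arXiv:0907.2593.

\bibitem{CDT} O.~Chacaltana, J.~Distler and Y.~Tachikawa, ``Nilpotent orbits and codimension-two defects of 6d $N=(2,0)$ theories,'' arXiv:1203.2930.

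\bibitem{AGGTV} L.~F.~Alday, D.~Gaiotto, S.~Gukov, Y.~Tachikawa and H.~Verlinde, ``Loop and surface operators in $N=2$ gauge theory and Liouville modular geometry,'' arXiv:0909.0945.

\bibitem{DGOT} N.~Drukker, J.~Gomis, T.~Okuda and J.~Teschner, ``Gauge theory loop operators and Liouville theory,'' arXiv:0909.1105.

\bibitem{GMN} D.~Gaiotto, G.~W.~Moore and A.~Neitzke, ``Framed BPS states,'' arXiv:1006.0146.

\bibitem{Xie} D.~Xie, ``Higher laminations, webs and $N=2$ line operators,'' arXiv:1304.2390; ``Aspects of line operators of class S theories,'' arXiv:1312.3371.

\bibitem{TW} Y.~Tachikawa and N.~Watanabe, ``On skein relations in class S theories,'' arXiv:1504.00121.

\bibitem{CGT} I.~Coman, M.~Gabella and J.~Teschner, ``Line operators in theories of class $\mathcal S$, quantized moduli space of flat connections, and Toda field theory,'' arXiv:1505.05898.

\bibitem{SW} Z.~Sun and Z.~Wang, ``Dehn--Thurston coordinates for $SL_3$ basis webs in closed surfaces,'' arXiv:2602.19445.

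\bibitem{SS} G.~Schrader and A.~Shapiro, ``The algebraic modular functor conjecture in type $A_n$ quantum Teichm\"uller theory,'' arXiv:2509.03820.

\bibitem{CW} S.~Cautis and H.~Williams, ``Canonical bases for Coulomb branches of 4d $\mathcal N=2$ gauge theories,'' arXiv:2306.03023.

\bibitem{CHMZ} S.~Cremonesi, A.~Hanany, N.~Mekareeya and A.~Zaffaroni, ``Coulomb branch Hilbert series and three dimensional Sicilian theories,'' arXiv:1403.2384.

\bibitem{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, ``Ring objects in the equivariant derived Satake category from Coulomb branches,'' arXiv:1706.02112.

\bibitem{Manon} C.~Manon, ``Newton-Okounkov polyhedra for character varieties and configuration spaces,'' arXiv:1403.3990.

\bibitem{Goldman} W.~M.~Goldman, ``Invariant functions on Lie groups and Hamiltonian flows of surface group representations,'' Invent. Math. {\bf 85} (1986) 263--302.

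\bibitem{Broer} B.~Broer, ``Line bundles on the cotangent bundle of the flag variety,'' Invent. Math. {\bf 113} (1993) 1--20.

\bibitem{LS} M.~W.~Liebeck and A.~Shalev, ``Character degrees and random walks in finite groups of Lie type,'' Proc. London Math. Soc. {\bf 90} (2005) 61--86.

\bibitem{Peng} J.~Peng, ``Division algebras for quantized character varieties and higher-rank skein unicity on closed surfaces,'' arXiv:2612.37464.

\bibitem{KLP} S.~Kumar, G.~Lusztig and D.~Prasad, ``Characters of simplylaced nonconnected groups versus characters of nonsimplylaced connected groups,'' Contemp. Math. {\bf 478} (2009) 99--101.

\bibitem{Kapustin} A.~Kapustin, ``Wilson-'t~Hooft operators in four-dimensional gauge theories and S-duality,'' hep-th/0501015.

\bibitem{AST} O.~Aharony, N.~Seiberg and Y.~Tachikawa, ``Reading between the lines of four-dimensional gauge theories,'' arXiv:1305.0318.

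\bibitem{BY} P.~Boalch and D.~Yamakawa, ``Twisted wild character varieties,'' arXiv:1512.08091.

\bibitem{Steinberg} R.~Steinberg, ``Endomorphisms of linear algebraic groups,'' Mem. Amer. Math. Soc. {\bf 80} (1968).

\bibitem{Springer} T.~A.~Springer, ``Twisted conjugacy in simply connected groups,'' Transform. Groups {\bf 11} (2006) 539--545; S.~Mohrdieck, ``Conjugacy classes of non-connected semisimple algebraic groups,'' Transform. Groups {\bf 8} (2003) 377--395.

\bibitem{KMM} Y.~Kawamata, K.~Matsuda and K.~Matsuki, ``Introduction to the minimal model problem,'' Adv. Stud. Pure Math. {\bf 10} (1987) 283--360.

\bibitem{RG} M.~Raynaud and L.~Gruson, ``Crit\`eres de platitude et de projectivit\'e,'' Invent. Math. {\bf 13} (1971) 1--89.

\bibitem{Bass} H.~Bass, ``Big projective modules are free,'' Illinois J. Math. {\bf 7} (1963) 24--31.

\bibitem{Lawton} S.~Lawton, ``Generators, relations and symmetries in pairs of $3\times3$ unimodular matrices,'' J. Algebra {\bf 313} (2007) 782--801.

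\end{thebibliography}

\end{document}
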